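\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{rem}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Nonvanishing polynomial approximation and Voronin universality without conformal mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact set with connected complement whose interior is a Jordan domain. Andersson showed that a function $f$, continuous on $K$ and analytic and zero-free in its interior, is a uniform limit of polynomials without zeros on $K$. We give a short proof that needs neither the Riemann mapping theorem nor Carath\'eodory's theorem on boundary correspondence: write $f=e^{-g}$ away from the zeros, and replace $g$ by $ng/(n+g)$. The same proof handles finitely many Jordan domains, with no gluing and with no condition on $f$ at the points where they touch. The corresponding universality theorem for the Riemann zeta-function follows.
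\end{abstract}

\section{Introduction}

\subsection{Universality of the zeta-function}

Throughout, $K\subset\C$ is a compact set with connected complement, $K^o$ is its interior, and $A(K)$ is the space of continuous functions on $K$ that are analytic in $K^o$. The following theorem is due to Voronin \cite{Voronin} for discs and to Bagchi \cite{Bagchi} in this form; see also \cite[Theorem 1.9]{Steuding}.

\begin{thm}[Voronin, Bagchi]\label{VB}
If $K$ lies in the strip $1/2<\Re z<1$ and $f\in A(K)$ has no zeros on $K$, then for every $\varepsilon>0$
\begin{equation}\label{univ}
\liminf_{T\to\infty}\frac1T\operatorname{meas}\Big\{t\in[0,T]:\max_{z\in K}|\zeta(z+it)-f(z)|<\varepsilon\Big\}>0.
\end{equation}
\end{thm}

\subsection{Polynomial approximation}

The condition on the complement of $K$ comes from Mergelyan's theorem \cite{Mergelyan}, \cite[Theorem 20.5]{Rudin}.

\begin{thm}[Mergelyan]\label{M}
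Every $f\in A(K)$ is a uniform limit on $K$ of polynomials.
\end{thm}

When $f$ has no zeros on $K$, neither has any polynomial close enough to it. Our subject is what happens to the two theorems when $f$ is allowed to vanish on the boundary of $K$.

\section{Zeros on the boundary}

\subsection{The conjecture and earlier work}

Andersson \cite[Conjectures 1 and 2]{A2} proposed the following.

\begin{conj}
Suppose that $f\in A(K)$ has no zeros in $K^o$. Then
\begin{itemize}
\item[(a)] $f$ is a uniform limit on $K$ of polynomials that have no zeros on $K$;
\item[(b)] if $K$ lies in the strip $1/2<\Re z<1$, then \eqref{univ} holds for every $\varepsilon>0$.
\end{itemize}
\end{conj}

He had treated sets without interior in \cite{A1}. The main theorem of \cite{A2}, Theorem 5 there, is that the conjecture holds when $K^o$ is a Jordan domain, that is, a bounded domain whose boundary is homeomorphic to a circle. Its proof maps $K^o$ conformally onto a disc, extends the map to the boundary by the Carath\'eodory--Osgood--Taylor theorem, and dilates the disc. Theorem 6 of the same paper allows finitely many Jordan domains, provided that $f\ne0$ wherever two of them touch. There the Jordan curve theorem is used to arrange the domains in trees, and approximations on the separate domains are glued recursively.

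Gauthier and Knese \cite{GK} allowed zeros at the points of contact in a chain of Jordan domains, using the same boundary correspondence and several further conformal maps. Other cases are treated by Andersson and Gauthier \cite{AG}, Khrushchev \cite{Kh} and Danielyan \cite{D}. Of these, \cite{Kh} seems closest to the present note. As I recall it, that paper treats locally connected sets by means of a continuous logarithm of $f$ off its zeros. I have not been able to consult it, so I claim no priority for the use of such a logarithm, and the comparison in Remark \ref{compare} is with \cite{A2} and \cite{GK}.

\subsection{From polynomials to the zeta-function}\label{transfer}

For each pair $K,f$, statement (a) implies (b), by the following argument from \cite{A1,A2}. Take a polynomial $p$ without zeros on $K$ and with $|p-f|<\varepsilon/2$ there. By Theorem \ref{VB}, the $t$ for which $|\zeta(z+it)-p(z)|<\varepsilon/2$ on $K$ have positive lower density, and all of them are counted in \eqref{univ}.

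\begin{rem}
We shall not need the converse \cite[Theorem 4]{A2}, but Andersson's argument is brief. Let $K$ lie in the strip and put $\sigma=\min_K\Re z>1/2$. The zeta-function has $o(T)$ zeros with $\Re z\ge\sigma$ and $|\Im z|\le T$ \cite{Ingham}, so the $t$ for which it vanishes somewhere on $K+it$ have density zero. Hence (b) gives a translate of $\zeta$ that is close to $f$ and zero-free on $K$, and Theorem \ref{M} applied to this translate gives (a). Any $K$ can be moved into the strip by a map $z\mapsto\alpha z+\beta$, which does not affect (a).
\end{rem}

\section{Proof of the conjecture for Jordan domains}

The next theorem contains both Theorem 5 and Theorem 6 of \cite{A2}.

\begin{thm}\label{main}
Suppose that $K^o$ is a Jordan domain, or a union of finitely many Jordan domains, and that $f\in A(K)$ has no zeros in $K^o$. Then {\rm(a)} and {\rm(b)} hold.
\end{thm}

With $K$ and $f$ as in the theorem, let $X$ be the closure of $K^o$ and let $Z$ be the set of zeros of $f$ in $X$.

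\begin{lem}
There is a continuous function $g$ on $X\setminus Z$, analytic in $K^o$, such that $f=e^{-g}$ on $X\setminus Z$.
\end{lem}

\begin{proof}
Let $\gamma$ be a closed path in $X\setminus Z$, and let $G$ be the compact set consisting of $\gamma$ and the bounded components of $\C\setminus\gamma$. These components are open and miss the unbounded connected set $\C\setminus K$, so they lie in $K^o$. Thus $f$ has no zeros on $G$, and Theorem \ref{M} gives a polynomial $Q$ with $|Q-f|<|f|$ on $G$. The winding number of $f\circ\gamma$ about $0$ then equals that of $Q\circ\gamma$, which is the sum of the winding numbers of $\gamma$ about the zeros of $Q$. These zeros lie outside $G$, so the sum is $0$.

We may therefore define $g$ by choosing a value of $-\log f$ at one point of each path component of $X\setminus Z$ and continuing it along paths.

To see that $g$ is continuous, fix $a\in X\setminus Z$ and an open disc $D$ centred at $a$ with $|f/f(a)-1|<1$ on $X\cap D$. Every $z\in X$ close enough to $a$ can be joined to $a$ in $X\cap D$. Indeed, $z$ and $a$ then lie in the closure of the same Jordan domain $O$. If $a\in O$, use the segment from $z$ to $a$. If $a\in\partial O$, follow this segment until it first meets $\partial O$, and continue to $a$ along $\partial O$; this is possible because $a$ has a neighbourhood in $\partial O$ that is an arc contained in $D$. Continuation along such a path gives
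\[
g(z)=g(a)-\Log\frac{f(z)}{f(a)},
\]
with the principal logarithm. Hence $g$ is continuous at $a$, and analytic near $a$ if $a\in K^o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{transfer} only (a) needs proof. After scaling we have $|f|\le1$, so that $\Re g=\log(1/|f|)\ge0$. For $n\ge1$ put
\begin{equation}\label{gn}
g_n=\frac{ng}{n+g}=n-\frac{n^2}{n+g}\quad\text{on }X\setminus Z,
\qquad g_n=n\quad\text{on }Z.
\end{equation}
Since $\Re g\to+\infty$ as $f\to0$, the function $g_n$ is continuous on all of $X$. It is analytic in $K^o$.

Given $\varepsilon>0$, choose $M>0$ with $2e^{-M}<\varepsilon$. On the compact subset of $X$ where $|f|\ge e^{-2M}$, the function $g$ is bounded, so $g_n\to g$ and $e^{-g_n}\to f$ uniformly. At the other points of $X$, either $f=0$ or $\Re g>2M$, and in both cases \eqref{gn} gives
\[
\Re g_n\ge n-\frac{n^2}{n+2M}=\frac{2Mn}{n+2M}\ge M\qquad(n\ge2M).
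\]
At such points both $|f|$ and $|e^{-g_n}|$ are at most $e^{-M}$. We can thus fix $n$ so that
\[
|e^{-g_n}-f|<\varepsilon\qquad\text{on }X.
\]

We finish as in \cite{A1,A2}; see also \cite[Proposition 2]{D}. By Tietze's theorem, $e^{-g_n}-f$ extends from $X$ to a continuous function $r$ on $K$ with $|r|\le\varepsilon$. Then $f+r$ belongs to $A(K)$ and has no zeros on the compact set $X$. So Theorem \ref{M} gives a polynomial $P$ without zeros on $X$ and with $|P-f|<2\varepsilon$ on $K$. No zero of $P$ lies in $K^o$, so each can be moved into $\C\setminus K$ by an arbitrarily small displacement. For small enough displacements the resulting polynomial $p$ satisfies $|p-f|<3\varepsilon$ on $K$, and it has no zeros on $K$.
\end{proof}

\begin{rem}\label{compare}
Besides Mergelyan's theorem, the proof of (a) uses only Tietze's theorem and the first properties of winding numbers. Mergelyan's theorem for $K$ is itself contained in (a), as one sees by adding a large constant to a given function. Formula \eqref{gn} takes the place of the Riemann map and its extension to the boundary. It also acts on all the domains at once, so the trees and the recursive error estimates of \cite{A2} disappear, as do the constructions of \cite{GK} at the points of contact. The formula is borrowed from semigroup theory: $-g_n$ is the Yosida approximation \cite{Yosida} of the generator $-g$ of the semigroup $f^t=e^{-tg}$.
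\end{rem}

\begin{rem}
The Jordan curves served only to join nearby points of $X$ by small paths. The proof therefore works whenever some nonempty, compact, locally path-connected set $X$ satisfies $K^o\subset X\subset K$. This permits infinitely many components, and $K$ itself need not be locally connected.
\end{rem}

\section{Open problems}

As far as I know, the conjecture remains open for general $K$. A recent account is given by Izzo \cite{Izzo}, who shows that there is no purely topological obstruction.

The Lemma does not extend to every $K$. Consider the cornucopia discussed in \cite[Section 4]{A2}, which consists of the closed unit disc and a thin closed strip spiralling towards it from outside, and let $f(z)=z-1$. A continuous logarithm of $f$ on $K\setminus\{1\}$ would be bounded on the compact set $K\cap(-\infty,0]$. This is impossible, because its imaginary part changes by $2\pi$, always in the same direction, with each turn of the spiral. Nevertheless (a) holds for this $f$, since its zero can be moved off $K$. A proof of the full conjecture along the present lines would thus have to perturb $f$ before taking the logarithm.

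\end{document}
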